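\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Ground-state transition point of Ising spin glasses in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the critical concentration of ferromagnetic bonds in the nearest-neighbor $\pm J$ Ising model on $\Z^d$ at zero temperature satisfies
$1-o(1)\le\sqrt{2d}\,(2p_c-1)\le\sqrt{\pi/2}+o(1)$ as $d\to\infty$.
The upper bound is new. It follows from a stronger statement: the replica-symmetric magnetization of the Sherrington-Kirkpatrick model is an asymptotic lower bound on the spontaneous magnetization of the lattice model.
Miyazaki's condition on the number of frustrated plaquettes predicts $2p_c-1\simeq(2d)^{-1/3}$, and therefore fails by an unbounded factor.
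The value $\sqrt{\pi/2}$, which that condition yields in the infinite-range model, becomes a rigorous bound.
The proof combines an isoperimetric inequality for the cavity field with a coarse-grained contour argument.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about spin glasses~\cite{Nishimori} is how many antiferromagnetic bonds a ferromagnet can tolerate.
In the Sherrington-Kirkpatrick (SK) model, the replica-symmetric solution places the ground-state transition at the mean coupling $J_0=\sqrt{\pi/2}$~\cite{SK}.
The correct value $J_0=1$~\cite{Toulouse} has recently been established at positive temperatures below the multicritical point~\cite{Pei,Lopatto}.

For short-range models, Miyazaki~\cite{Miyazaki} proposed a rule based on frustration.
Let $v(p)$ be the derivative of the mean number of frustrated plaquettes with respect to the mean number of antiferromagnetic bonds, where $p$ is the concentration of ferromagnetic bonds.
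He conjectured that the solution of $v(p)=1$ is close to the ground-state transition point $p_c$.
The rule is accurate on several planar lattices, less accurate on the cubic lattice, and gives exactly $\sqrt{\pi/2}$ in the SK model.
It has been extended to diluted lattices~\cite{Diluted}.
Its validity in higher dimensions, and the meaning of the replica-symmetric value, were left open.

On $\Z^d$, Nishimori's inequality~\cite{Nishimori81} and information percolation~\cite{PW,AB} exclude ferromagnetism when $(2d-1)(2p-1)^2<1$.
The proofs of ground-state order known to us use the Peierls argument~\cite{ARS,HM,CCF}.
The number of contours with $\ell$ bonds grows as $\exp[\Theta(\ell\log d/d)]$~\cite{LM,BB}, so the Peierls sum converges only when $2p-1$ is at least of order $\sqrt{\log d/d}$.
The free energy in large dimension has recently been related to that of the SK model~\cite{LargeD}.
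Such a limit does not by itself give order at a fixed $d$, because domain walls do not contribute to the free energy per spin.

In this paper we remove the logarithm and determine $2p_c-1$ asymptotically within the factor $\sqrt{\pi/2}\simeq1.253$.
Several tools are borrowed.
Flipping the disorder together with the spins follows Ding and Zhuang~\cite{DZ}.
Approximating contours by a small family is Sapozhenko's method, as developed for spin systems in Ref.~\cite{PS}.
We also use Harper's inequality~\cite{Harper}, Maurey's sampling~\cite{Pisier}, the iteration of Frieze and Kannan~\cite{FK}, and Gaussian replacement of couplings~\cite{CH}.

Section~II states the result and compares it with the frustration condition.
Section~III bounds the response of spins to local fields.
Contours are defined in Sec.~IV, and the magnetization around a contour is described in Sec.~V.
Sections~VI and VII exclude domain walls and weakly magnetized regions, which completes the proof.
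Section~VIII contains a summary and a comparison with the SK model.

\section{Ising Spin Glasses with Binary Couplings on the Hypercubic Lattices}

Let $\Lambda\subset\Z^d$ be a cube, fix $\sigma_x=1$ outside $\Lambda$, and let
\begin{equation}
H(\sigma)=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y ,
\end{equation}
with the sum over bonds touching $\Lambda$.
The couplings are independent, equal to $1$ with probability $p>1/2$ and to $-1$ otherwise.
Put
\[
D=2d,\qquad \theta=2p-1,\qquad \lambda=\theta\sqrt D .
\]
Let $S$ be a ground state chosen uniformly given $J$. Define
\[
M(p)=\liminf_{\Lambda\uparrow\Z^d}\frac1{|\Lambda|}\sum_{x\in\Lambda}\E S_x ,
\qquad
p_c=\inf\{p:\ M>0\text{ on }(p,1]\}.
\]

There are $d(d-1)/2$ plaquettes per site, each frustrated with probability $(1-\theta^4)/2$.
The mean number of antiferromagnetic bonds per site is $d(1-\theta)/2$. Hence
\begin{equation}
v(p)=2(d-1)\theta^3, \label{eq:v}
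\end{equation}
and $v=1$ predicts $\theta=(2d-2)^{-1/3}$. Our result is as follows.

\medskip\noindent\textbf{Theorem.}
\emph{Let $\lambda_0>\sqrt{\pi/2}$, and let $m_{\rm RS}$ be the positive solution of}
\begin{equation}
m=\varphi(m),\qquad \varphi(u)=\erf(\lambda_0u/\sqrt2). \label{eq:RS}
\end{equation}
\emph{For every $t\in(0,m_{\rm RS})$ there is $d_0$ such that $M(p)\ge t$ whenever $d\ge d_0$ and $\lambda\ge\lambda_0$. Consequently,}
\begin{equation}
\frac1{\sqrt{2d-1}}\le 2p_c-1\le\frac{\sqrt{\pi/2}+o(1)}{\sqrt{2d}} . \label{eq:main}
\end{equation}

It follows that $v(p_c)$ is of order $d^{-1/2}$.
At the solution of $v=1$ we have $\lambda\to\infty$, so the magnetization at the predicted transition point tends to $1$.

The lower bound in Eq.~(\ref{eq:main}) is a combination of known results.
Nishimori's inequality gives $|\E S_x|\le\E|\langle\sigma_x\rangle_{\rm N}|$, where the thermal average is taken on the Nishimori line.
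Theorem~1 of Ref.~\cite{PW} and Pinsker's inequality bound $\E\langle\sigma_x\rangle_{\rm N}^2$ by $2\log2$ times the probability that $x$ is connected to $\Lambda^c$ in bond percolation of density $\theta^2$.
This percolation is subcritical if $(2d-1)\theta^2<1$.

We turn to the bound on $M$.
Fix $\lambda_0$ and $t$, and put $t'=\varphi(t)>t$.
Since $t$ is arbitrary, it suffices to prove $M\ge t-o(1)$.
The symbol $o(\cdot)$ refers to $d\to\infty$.
All error bounds and positive constants $c,C$ are deterministic. They are uniform in $\Lambda$, in $\lambda\ge\lambda_0$, and in the contour size $n$ introduced below.

\section{Response to Local Fields}

Write $J_{xy}=\eta_{xy}+(1-\eta_{xy})g_{xy}$ on all bonds of $\Z^d$.
Here $\eta_{xy}\in\{0,1\}$ has mean $\theta$, $g_{xy}=\pm1$ is symmetric, and all these variables are independent.
Bonds with $\eta_{xy}=1$ are called \emph{marked}.
The ground state maximizes the \emph{score} $\Phi=-H/(\theta D)$. Define
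\[
(Af)_x=\frac1D\sum_{y\sim x}f_y,\qquad
(Bf)_x=\frac1{\theta D}\sum_{y\sim x}\eta_{xy}f_y,\qquad h=BS .
\]
Thus $h_x$ is the field exerted on $x$ through the marked bonds.

Fix $\eta$ and a set $W\subset\Lambda$ of sites of one parity. Consider
\begin{equation}
G(b)=\max_{\sigma\in\mathcal C}\Big\{\Phi_0(\sigma)+\sum_{x\in W}\sigma_x\Big[b_x(\sigma)+\frac1{\theta D}\sum_{y\sim x}(1-\eta_{xy})g_{xy}\sigma_y\Big]\Big\}.
\end{equation}
The nonempty constraint $\mathcal C$ and the functions $\Phi_0,b_x$ involve only spins outside $W$, and they do not depend on the variables $g$ on bonds touching $W$.
They are otherwise arbitrary.
Let $\bar G$ be the average of $G$ over these variables $g$.
A gauge transformation at $x$ shows that $\bar G$ is unchanged by $b_x\to-b_x$.
The bounded-differences inequality~\cite{McD} gives
\begin{equation}
\Pr(|G-\bar G|>z)\le2e^{-z^2/(2|W|)}. \label{eq:conc}
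\end{equation}

\medskip\noindent\textbf{Lemma 1.}
\emph{Let $u_x,u_x'$ be numbers with $b_x\ge u_x$ on $\mathcal C$ and $u'_x\ge|u_x|$. Then}
\[
\bar G(b+u'-u)-\bar G(b)\ge\sum_{x\in W}\int_{|u_x|}^{u'_x}\big[\varphi(u)-CD^{-1/2}\big]\,du .
\]

\noindent\emph{Proof.}
We raise the fields one at a time, so it suffices to treat one site $x$.
Fix all disorder except the vector $g\in\{\pm1\}^D$ at $x$.
Let $f(g)$ be the maximum with $\sigma_x=1$ and with $b_x$ omitted.
The corresponding maximum with $\sigma_x=-1$ is $f(-g)$.
The cavity field $\psi(g)=[f(g)-f(-g)]/2$ is odd, and it changes by at most $2/(\theta D)$ when one coordinate is reversed.

The set $\{\psi\ge0\}$ contains at least half of the cube $\{\pm1\}^D$.
By Harper's theorem~\cite{Harper}, its Hamming neighborhood of radius $j$ is at least as large as a ball of radius $d-1+j$.
For $u>0$, take the largest integer $j<u\theta D/2$. Then $\psi>-u$ on this neighborhood, and the Berry-Esseen theorem gives
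\[
q(u):=\E\sgn(\psi+u)\ge\erf(\lambda u/\sqrt2)-CD^{-1/2}\ge\varphi(u)-CD^{-1/2}.
\]
When $b_x\ge u$ on $\mathcal C$, the maximum with $\sigma_x=1$ is at least $f(g)+u$, and that with $\sigma_x=-1$ is at most $f(-g)-u$.
The optimal spin is therefore $1$ if $\psi+u>0$.
The derivative of $G$ with respect to an added field is the optimal spin, so the gain is at least $\int_{u_x}^{u_x'}q$.
Since $q$ is odd, this equals $\int_{|u_x|}^{u'_x}q$. \hfill$\square$

\medskip
The lemma bounds magnetizations.
Suppose that $\beta_xb_x\ge u_x\ge\zeta>0$ for fixed signs $\beta_x$, and fix weights $w_x\in[0,1]$.
If $\sigma\in\mathcal C$ attains $G(b)$ to within $2\Delta$, then
$G(b-\zeta\beta w)\ge G(b)-2\Delta-\zeta\sum w_x\beta_x\sigma_x$.
Hence, outside an event of probability $4e^{-z^2/(2|W|)}$,
\begin{equation}
\sum_{W}w_x\beta_x\sigma_x\ge\sum_Ww_x\varphi(u_x-\zeta)-\frac{C|W|}{\sqrt D}-\frac{2(\Delta+z)}\zeta . \label{eq:test}
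\end{equation}
In particular, Eq.~(\ref{eq:test}) holds for $\sigma=S$ whenever
\begin{equation}
\sum_W(u_x-\beta_xh_x)_+\le\Delta . \label{eq:hyp}
\end{equation}
To see this, let $\mathcal C$ consist of the configurations obeying Eq.~(\ref{eq:hyp}) with $B\sigma$ in place of $h$, and take $b_x=\beta_x\max\{\beta_x(B\sigma)_x,u_x\}$.
This truncation changes the score by at most $\Delta$ on $\mathcal C$.

\section{Contours}

\subsection{Reduction to large contours}

For $x\in\Lambda$ put $\omega_x=\sgn h_x$ if $|h_x|\ge t$, and $\omega_x=0$ otherwise. Put $\omega=1$ outside $\Lambda$.
A site $x$ is a \emph{defect} if $\omega_x=0$ or if $\omega_x\ne\omega_y$ for a neighbor $y$.
Join defects at graph distance at most $24$, and call the components \emph{contours}.
A contour $\gamma$ encloses the sites outside the infinite component of $\Z^d\setminus\gamma$.
As usual, every site with $\omega_x\neq1$ is enclosed by an external contour, that is, one enclosed by no other.

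The nonzero increments of $\omega$ around a plaquette belong to a single contour.
Those belonging to $\gamma$ are therefore the increments of a function $\omega^\gamma$ equal to $1$ outside $\Lambda$, and $\omega-1=\sum_\gamma(\omega^\gamma-1)$.
If $\gamma$ is external, then $\omega^\gamma=\omega$ on the set $\mathcal N$ of sites within distance $12$ of $\gamma$. It also follows that $\omega^\gamma=\pm1$ off $\gamma$.
Let $\partial f$ denote the set of bonds across which $f$ changes. The size of $\gamma$ is
\begin{equation}
n=|\{\omega^\gamma=0\}|+|\partial\omega^\gamma|/D . \label{eq:size}
\end{equation}

A plaquette containing one bond of $\partial\omega^\gamma$ contains another.
Hence the ball of radius $2$ about any site of $\gamma$ contains a zero of $\omega^\gamma$ or at least $D-1$ bonds of $\partial\omega^\gamma$.
A maximal subset of $\gamma$ with mutual distances at least $5$ thus has at most $2n$ points.
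We call it the skeleton.
It is connected by steps of length at most $32$, and $\gamma$ lies within distance $4$ of it.
In particular $\gamma$ has diameter $O(n)$. Since $|\gamma|\le2nD$, it encloses $O(n^2D)$ sites.

\medskip\noindent\textbf{Proposition.}
\emph{For large $d$ and $n\ge D^5$, a given site $x_0$ is enclosed by an external contour of size $n$ with probability at most $e^{-n/D}$.}

\medskip
This implies the theorem.
Summing over $n\in D^{-1}\Z$ shows that large contours enclose $x_0$ with probability $o(1)$.
An external contour with $n<D^5$ encloses $O(D^{11})$ sites.
Balls of radius $12$ centered on distinct contours are disjoint and have at least $cD^{12}$ sites.
Small contours therefore enclose a fraction $O(1/D)$ of a large cube.
So $h_x\ge t$ on an expected fraction $1-o(1)$ of $\Lambda$.
Finally, $|h|\le B\one$, $\E|(B\one)_x-1|\le D^{-1/4}$, and $\sum_\Lambda h_x=\sum_yS_y(B\one_\Lambda)_y$. These give $M\ge t-o(1)$.

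From now on we suppose that $\gamma$ is such a contour, and write $\omega$ for $\omega^\gamma$.
We shall derive a contradiction outside an event of probability $e^{-n/D}$.

\subsection{Approximation by short lists}

An object has \emph{entropy} at most $L$ if it belongs to a list of $e^L$ candidates that depends only on $d,p,\Lambda,x_0,n$ and our constants.
It is \emph{simple} if its entropy is $O(nD^{-3/2})$.
An estimate that fails with probability $O(e^{-n/\sqrt D})$ for fixed data holds for all simple data at once, by a union bound.
We use only polynomially many (in $D$) such families of estimates, so their total failure probability is below $e^{-n/D}$.
We discard these exceptional events without further mention.
For example, Eqs.~(\ref{eq:conc}) and (\ref{eq:test}) hold with $z=nD^{-1/5}$ whenever $|W|=O(n)$ and the problem is specified by $\eta$ and simple data.

Traversing a spanning tree shows that the skeleton has entropy $O(n\log D)$.
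A set of $j$ sites in $\mathcal N$ thus has entropy $O((n+j)\log D)$.
Now keep only every $D^3$-th point of the traversal. Each retained point costs entropy $O(D\log D)$, and the first costs an additional $O(\log n)$.
The union of the cubes of radius $D^4$ about these points is simple.
It has at most $ne^{D^2}$ sites, and it contains all sites within distance $D$ of $\gamma$.

\medskip\noindent\textbf{Lemma 2.}
\emph{Let $f$ be supported in a simple set of at most $ne^{D^2}$ sites, with $\|f\|_1\le nD^2$.
At additional entropy $O(n/D^2)$ one can specify a function $k$ with}
\[
\|Af-k\|_2^2\le2\|f\|_2^2/\sqrt D+2n/D .
\]
\emph{There is also a simple function $\tilde\omega$ with $\|A\omega-\tilde\omega\|_2^2=O(n/\sqrt D)$.}

\medskip\noindent\emph{Proof.}
Let $\Pi$ be the spectral projection onto $|A|\ge D^{-1/4}$.
The return probability of the random walk obeys $(A^{40})_{xx}\le CD^{-20}$. Therefore
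$\|\Pi A\delta_x\|_2^2\le D^{10}(A^{40})_{xx}\le CD^{-10}$.

Write $f$ as the mean of a random vector with values $0$ and $\pm nD^2\delta_x$.
Average $\lceil n/D^4\rceil$ independent copies and apply $\Pi A$.
The mean square distance of the result from $\Pi Af$ is at most $Cn/D^2$, so some outcome $k$ has $\|\Pi Af-k\|_2^2\le n/D$.
There are $\exp[O(n/D^2)]$ possible multisets of samples.
The first claim follows from $\|(1-\Pi)A\|\le D^{-1/4}$.

For the second claim, tile $\Z^d$ by translates of $\{0,1\}^d$.
On each tile replace $\omega$ by the constant in $\{0,\pm1\}$ nearest to it in $\ell^1$, obtaining $\omega'$.
The $\ell^1$ Poincar\'e inequality on the tiles gives $\|\omega-\omega'\|_1\le2nD$.
If adjacent tiles carry different values, each of the $2^{d-1}$ bonds between them lies in $\partial\omega$ or touches $\{\omega\ne\omega'\}$.
There are thus $O(nD^22^{-d})$ such pairs, all within distance $D$ of $\gamma$. Hence $\omega'$ is simple.

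Take $k$ as above for $f=\omega-\omega'$, and set $\tilde\omega=1+\Pi A(\omega'-1)+k$. The remaining error satisfies
\[
\|(1-\Pi)A(\omega-1)\|_2^2\le\frac2{\sqrt D}\langle\omega-1,(1-A)(\omega-1)\rangle\le\frac{8n}{\sqrt D}.\qquad\square
\]

We also need to compare $B$ with $A$.
Suppose that $|f|\le1$, and that a set $X$, together with the values of $f$ on its neighbors, has entropy at most $L$, where $L\ge n$.
Bernstein's inequality and a union bound over the signs of the summands give, outside probability $e^{-n}$,
\begin{equation}
\sum_{x\in X}|(Bf-Af)_x|\le C(|X|+L)D^{-1/4}. \label{eq:BA}
\end{equation}
Here we used $\theta D\ge\sqrt D$.
Except in Lemma~4, we always have $|X|+L=O(n\log^4D)$, so the error is $o(n)$.
This covers arbitrary spin configurations on a simple set of $O(n\log D)$ sites.
It also covers functions of $\omega$ on $\mathcal N$. Indeed $\|A\omega-\omega\|_1\le4n$, so $\omega$ differs from the rounding of $\tilde\omega$ at only $O(n)$ sites.

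By Eq.~(\ref{eq:BA}), $\mathcal N$ cannot contain $n$ sites with $B\one>2$. Applying it to the set of all such sites gives
\begin{equation}
\sum_{\mathcal N}(B\one-2)_+=o(n). \label{eq:deg}
\end{equation}

We write $f\approx f'$ on $X$ if $\sum_X|f-f'|=o(n)$, and $f\gtrsim f'$ on $X$ if $\sum_X(f'-f)_+=o(n)$.

\section{Magnetization around a Contour}

We first show that sites with field at least $t$ contribute at least $t'$ on average to the fields of their neighbors.

\medskip\noindent\textbf{Lemma 3.}
\emph{For every $\delta>0$ there is $\varepsilon>0$ with the following property.
For any simple set $Y$, possibly infinite, and $\beta=\pm1$, only $o(n)$ sites $x$ within distance $1$ of $\gamma$ satisfy both}
\begin{equation}
A(\one_Y\one_{\omega\ne\beta})_x\le\varepsilon
\quad\text{and}\quad
B\big((\beta S-t')\one_Y\big)_x<-\delta . \label{eq:star}
\end{equation}

\noindent\emph{Proof.}
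Fix $a>0$, and suppose that $I$ is a set of $\lceil an\rceil$ such sites of one parity.
By Eq.~(\ref{eq:BA}) we may discard $o(n)$ sites and assume that $|B\one-1|\le\varepsilon$ and $B(\one_Y\one_{\omega\neq\beta})\le2\varepsilon$ on $I$.

The star of $x$ is the set of sites joined to $x$ by marked bonds.
Go through $I$, and select a site if at most $\varepsilon\theta D$ members of its star lie in previously selected stars.
Let $I_0$ be the selected set and $W$ the union of its stars. Then
\[
1-2\varepsilon\le\frac{|W|}{\theta D|I_0|}\le1+\varepsilon,\qquad B\one_W\ge\varepsilon\ \text{ on }I .
\]

We can arrange that $|W|\ge\varepsilon an/2$ and that $I_0$ has entropy $o(|W|)$.
If $|W|\ge n\log^2D$, this already holds, since $I_0$ has entropy $O(n\log D)$.
Otherwise apply Lemma~2 and Eq.~(\ref{eq:BA}) to $\one_W$.
All but $o(n)$ sites of $I$ lie in the simple set $\{k\ge\varepsilon/2\}$, which has $O(n\log^2D)$ sites.
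Discard the others and select again.
If the new $W$ also has fewer than $n\log^2D$ sites, Eq.~(\ref{eq:BA}) gives $|W|\ge\sum_IA\one_W\ge\varepsilon|I|-o(n)$.
The new $I_0$ has entropy $o(n)+O(|I_0|\log D)=o(|W|)$.

Given $\eta$, the set $I_0$ determines $W$. Put $W'=W\cap Y\cap\Lambda$.
At most $4\varepsilon|W|$ sites of $W\cap Y$ have $\omega\ne\beta$.
By Eq.~(\ref{eq:deg}), $\sum_{W'}(t-\beta h)_+\le C\varepsilon|W|$.
Equation~(\ref{eq:test}) with $\zeta=\sqrt\varepsilon$ and $z=\varepsilon|W|$ yields
\[
\sum_{W'}(\beta S-t')\ge-C\sqrt\varepsilon\,|W| ,
\]
with $C$ independent of $\varepsilon$.
The failure probability $4e^{-\varepsilon^2|W|/2}$ allows a union bound over $I_0$.

On the other hand, sum the second inequality of Eq.~(\ref{eq:star}) over $I_0$.
A fixed spin outside $\Lambda$ either has $\omega\ne\beta$ or contributes positively.
Removing these spins and the overlaps between stars leaves
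$\sum_{W'}(\beta S-t')\le-(\delta-6\varepsilon)\theta D|I_0|$.
This is a contradiction if $\varepsilon$ is small in terms of $\delta$. Since $a$ was arbitrary, the lemma follows. \hfill$\square$

\medskip
Take $\varepsilon<1$ from Lemma~3 for $\delta=(t'-t)/2$, and define the simple set
\[
\Gamma=\{x\in\Lambda:\ |\tilde\omega_x|<1-\varepsilon/2\}.
\]
It has $O(n)$ sites.
Put $s=\sgn\tilde\omega$ on $\Lambda\setminus\Gamma$, and $s=1$ outside $\Lambda$. Then
\begin{equation}
\omega_x=s_x\quad\text{for all but $o(n)$ sites }x\notin\Gamma. \label{eq:off}
\end{equation}
Indeed, apart from $o(n)$ sites we have $|\tilde\omega-A\omega|\le\varepsilon/2$. For $x\in\Lambda\setminus\Gamma$ this gives $A(\one_{\omega\ne s_x})_x\le\varepsilon$.
If also $\omega_x\ne s_x$, then $x\in\gamma$ and $s_xh_x<t$.
Unless $(B\one)_x$ is far from $1$, the site $x$ then satisfies Eq.~(\ref{eq:star}) with $Y=\Z^d$.
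Lemma~3 and Eq.~(\ref{eq:BA}) prove the claim.

Inside $\Gamma$ we describe $S$ by a profile $m\in[-1,1]^\Gamma$.
Given $m$, extend $s$ to $\Gamma$ by $s=\sgn m$, where from now on $\sgn0=1$.
Put $\mu=|m|$ on $\Gamma$ and $\mu=t'$ elsewhere, and define
\begin{gather*}
Y_\pm=\{s=\pm1\},\qquad \mu^\pm=A(\mu\one_{Y_\pm}),\qquad
\beta=\sgn(\mu^+-\mu^-),\qquad \nu=\min(\mu^+,\mu^-),\\
T=\{x\in\Gamma:\ (A\mu)_x\ge\rho,\ \ \beta_xm_x<\varphi((A\mu)_x)-\rho\}.
\end{gather*}
The small constant $\rho$ will be fixed in Sec.~VII.
We claim that there is a simple $m$ with
\begin{equation}
\|A(\one_{\Gamma\cap Y_\pm}(S-m))\|_2^2\le\frac n{\log D},\qquad
\Big|\sum_T\beta(S-m)\Big|\le\frac n{\log D}. \label{eq:profile}
\end{equation}

Start from $m=0$.
If the first condition fails, approximate the function inside the norm by $k$ from Lemma~2, and add $\one_{\Gamma\cap Y_\pm}Ak$ to $m$.
This increment has norm at most $\|k\|_2$, and its inner product with $S-m$ is at least $\frac34\|k\|_2^2$.
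So $\sum_\Gamma(S-m)^2$ decreases by at least $n/(4\log D)$.
If the second condition fails, add $\pm\beta\one_T\,n/(|\Gamma|\log D)$. With the appropriate sign, the decrease is at least $cn/\log^2D$.
After each step truncate $m$ to $[-1,1]$, which can only help.
The process stops after $O(\log^2D)$ steps, so its result is simple.

Let $F=\partial s$. Since $s=\omega$ apart from $O(n)$ sites, $|F|=O(nD)$.
With a small constant $\kappa$ to be fixed in Lemma~4, put
\[
X=\Gamma\cup\{x:\ x\text{ touches at least $\kappa D$ bonds of }F\}.
\]
This is a simple subset of $\Lambda$ with $O(n)$ sites. Denote its even and odd parts by $X_e$ and $X_o$.
Off $\gamma$, all but $o(n)$ sites lie outside $\Gamma$ and have $s=\omega$.
Hence all but $o(n)$ sites of $X$ are within distance $1$ of $\gamma$.

For $Y$ equal to $Y_\pm$, $Y_\pm\setminus X_e$, or $Y_\pm\setminus X_o$, we have
\begin{equation}
B(sS\one_Y)\gtrsim A(\mu\one_Y)\quad\text{on }X. \label{eq:pos}
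\end{equation}
For the part $Y\cap\Gamma$, this holds with $\approx$ by Eqs.~(\ref{eq:BA}) and (\ref{eq:profile}). The first bound of Eq.~(\ref{eq:profile}) applies to each parity separately, because $A$ exchanges parities.
For the part $Y\setminus\Gamma$, it follows from Eqs.~(\ref{eq:BA}) and (\ref{eq:off}) and Lemma~3 with arbitrarily small $\delta$.

\section{Domain Walls}

For $E\subset F$, let $\Phi_E$ be the score with the marked bonds of $E$ made antiferromagnetic.
The gauge transformation by $s$ shows that $\max\Phi_F$ and $\max\Phi$ have the same average over the variables $g$ on $F$.
Since $|F|/(\theta D)^2=O(n)$, bounded differences give
\begin{equation}
\max\Phi_F\le\Phi(S)+o(n). \label{eq:gauge}
\end{equation}
We reverse the marked bonds of $F$ in stages and estimate the gain at each stage.

\subsection{Flat parts of the wall}

Let $F_0$ consist of the bonds of $F$ with neither end in $X$.

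\medskip\noindent\textbf{Lemma 4.}
\emph{If $\kappa$ is small enough, then $\Phi_{F_0}(S)\ge\Phi(S)+c|F_0|/D-o(n)$.}

\medskip\noindent\emph{Proof.}
Write $\tau=s\sigma$. We show that the products $\tau_x\tau_y$ across $F_0$ are positive on average.

\emph{Step 1: local fields.}
For each of the $D$ unit vectors $e$, the bonds $(x,x+e)$ with $s_x=-1$ and $s_{x+e}=1$ form a matching $F^e$.
Let $V$ be its set of endpoints, and put $\ell=|F^e|+n$. The sum of $\ell$ over $e$ is $O(nD)$.
If $(x,y)\in F^e\cap F_0$, then $(x+e',y+e')\in F^e$ for all but $2\kappa D$ directions $e'$.

Divide $F^e$ into classes according to $\sum_jjx_j$ modulo $\lceil1/\kappa\rceil$.
Fix a class, and remove its endpoints from $V$ to obtain $V'$.
Any site has at most $2\kappa D+4$ neighbors among the removed sites.
So both ends of an $F_0$ bond of the class have at least $(1-5\kappa)D$ neighbors in $V'$.

Lemma~2 gives a simple $k$, with $|k|\le1$, such that $\sigma=S$ obeys
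\begin{equation}
\|A(\sigma\one_{V'})-k\|_2^2\le o(\ell). \label{eq:class}
\end{equation}
By Eq.~(\ref{eq:BA}) with $L=O(\ell)$, we have $|h-k|\le6\kappa$ at all but $o(\ell)$ of these ends.
A bond of $F_0$ with $\omega=s$ at both ends belongs to the contour, so $sh\ge t$ at its ends in $\Lambda$.
Take $\kappa\le t/20$ and use Eq.~(\ref{eq:off}).
After discarding $o(\ell)$ of the $F_0$ bonds of the class, we are left with a simple set of bonds with $sk\ge t/2$ at every end in $\Lambda$.

Reveal $J$ on this set, and let $\mathcal M$ consist of its bonds with $J=1$.
These make up at least half of the set, up to $o(\ell)$.
Let $W$ be the set of their ends in $\Lambda$.

\emph{Step 2: a comparison model.}
Delete the bonds of $\mathcal M$ and the marked bonds joining $W$ to the complement of $V'$.
By Eq.~(\ref{eq:BA}), every score changes by at most $10\kappa|\mathcal M|+o(\ell)$.
Let $R(\zeta)$ be the maximum of the new score minus $\zeta\sum_{\mathcal M}\tau_x\tau_y$, subject to Eq.~(\ref{eq:class}).
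Average over $J$ on the bonds from $W$ to $V'$ and over $g$ on the other bonds touching $W$, with everything else fixed.
By bounded differences, $R$ is within $o(\ell)$ of this average $\bar R$.

We may replace the couplings from $W$ to $V'$ by Gaussians with the same mean and variance.
To see this, first maximize over the spins outside $V$.
Then replace the remaining maximum by a free energy at inverse temperature $\alpha$, at a cost $O(\ell/\alpha)$.
Exchanging the couplings one by one, with a third-order Taylor expansion, costs $O(\alpha^2\ell D/(\theta D)^3)=O(\alpha^2\ell/\sqrt D)$.
Both errors are $o(\ell)$ for $\alpha=D^{1/6}$.

Split the Gaussian couplings at $x\in W$ into their empirical mean $\bar J_x$ and the deviations from it.
The deviations are symmetric and independent of $\bar J_x$.
The mean contributes $\sigma_x(\bar J_x/\theta)A(\sigma\one_{V'})_x$ to the score.
By Eq.~(\ref{eq:class}), replacing the last factor by $k_x$ changes $\bar R$ by $o(\ell)$.
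Now $\tau_x$ feels an independent Gaussian field $U_x=s_xk_x\bar J_x/\theta$.
Its mean lies in $[t/2,1]$. Its standard deviation is at most $2/\lambda$, and is at least $t/(4\lambda)$ if $\theta\le1/2$.
All other couplings at $x$ are symmetric.

\emph{Step 3: one bond.}
Take $(x,y)\in\mathcal M$ and maximize over all other spins. Up to a constant, the result is
\[
(a_x+U_x)\tau_x+(a_y+U_y)\tau_y+(a-\zeta)\tau_x\tau_y ,
\]
where $(a_x,a_y,a)$ is independent of $(U_x,U_y)$.
Reversing the symmetric couplings at $x$ reverses $a_x$ and $a$. Reversing those at $y$ reverses $a_y$ and $a$.
This oddness and the Efron-Stein inequality bound the three second moments by $C/\lambda^2$.

If $\lambda$ exceeds a large constant $\lambda_1$ and $\zeta\le t/20$, Chebyshev's inequality gives $\tau_x=\tau_y=1$ with probability at least $0.9$.

Suppose that $\lambda\le\lambda_1$, and first omit the explicit $\zeta$ in the last display.
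For $a\ge0$, the optimal spins disagree exactly when their two fields have opposite signs and both exceed $a$ in modulus. The case $a<0$ is analogous.
Average over the four triples related by the two reversals, represented by one with $a\ge0$.
Adding the four probabilities shows that the mean of $\tau_x\tau_y$ is
\begin{equation}
\tfrac12\big[\chi_x(a-a_x)\chi_y(a+a_y)+\chi_x(a+a_x)\chi_y(a-a_y)\big], \label{eq:pair}
\end{equation}
where $\chi_x(u)=\Pr(U_x>u)-\Pr(-U_x>u)$.
This function is positive everywhere, and it is bounded below on bounded intervals, uniformly for $\lambda_0\le\lambda\le\lambda_1$.
By the second-moment bound, the expectation of Eq.~(\ref{eq:pair}) is at least a positive constant.
Restoring $\zeta$ changes it by $O(\zeta)$, since $U_x$ and $U_y$ have bounded densities.
If $y\notin\Lambda$, the same computation applies with $\chi_y=1$ and $a_y=a=0$.

Thus $\E\tau_x\tau_y\ge c_0$ for $0\le\zeta\le\zeta_0$, where $c_0,\zeta_0>0$ do not depend on $\kappa$.

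\emph{Step 4: return to the ground state.}
Integration in $\zeta$ gives $R(\zeta_0)\le R(0)-c_0\zeta_0|\mathcal M|+o(\ell)$.
The configuration $S$ is admissible, and its new score is within $20\kappa|\mathcal M|+o(\ell)$ of $R(0)$.
Hence, for $\tau=sS$,
\[
\sum_{\mathcal M}\tau_x\tau_y\ge(c_0-20\kappa/\zeta_0)|\mathcal M|-o(\ell).
\]
Fix $\kappa\le c_0\zeta_0/40$. Summing over classes and directions gives
$\sum_{F_0,\,J=1}\tau_x\tau_y\ge c|F_0|-o(nD)$.

Given $J$ and $S$, the bonds with $J=1$ are marked independently with probability $\theta/p$.
Bernstein's inequality and a union bound over the simple set $F_0$ now give
\[
\Phi_{F_0}(S)-\Phi(S)=\frac2{\theta D}\sum_{F_0}\eta_{xy}\tau_x\tau_y
\ge\frac2{pD}\sum_{F_0,\,J=1}\tau_x\tau_y-o(n).\qquad\square
\]

\subsection{The remaining parts of the wall}

At sites of $X$, reversing the bonds need not raise the score of $S$ itself, and we have to optimize again.
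We use the following geometric fact.
Let $X'$ be the union of $X$ and the sites touching at least $D/\log D$ bonds of $F$. Then $|X'|=O(n\log D)$.
For every site $x$, \emph{one of the sets $Y_\pm\setminus X'$ contains fewer than $j=\lceil3D/\log D\rceil$ neighbors of $x$}.

Otherwise choose $j$ neighbors in each set.
At least $j(j-1)$ of the mixed pairs span a plaquette with $x$.
The fourth corner of each plaquette is joined to one member of the pair by a bond of $F$, and these bonds are distinct.
Hence $j(j-1)\le2jD/\log D$, which is false for large $D$.

Let $F_1$ be the union of $F_0$ and the bonds of $F$ touching $X_e$. For $x\in X_e$ put
\[
P_x=B(s\sigma\one_{Y_{s_x}})_x,\qquad Q_x=B(s\sigma\one_{Y_{-s_x}})_x .
\]
The marked bonds exert the field $P_x-Q_x$ on $s_x\sigma_x$ in $\Phi_{F_0}$, and $P_x+Q_x$ in $\Phi_{F_1}$.

By the geometric fact and Eq.~(\ref{eq:BA}), one of $P_x,Q_x$ can be replaced by the corresponding $A(s\sigma\one_{Y_\pm\cap X'})_x$, with total error $o(n)$.
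Call this one $K_x$ and the other $L_x$.
For $\sigma=S$, Lemma~2 and Eq.~(\ref{eq:pos}) provide a simple $k$, with $\nu\le k\le1$, such that
\begin{equation}
K\approx k,\qquad L\gtrsim\nu\qquad\text{on }X_e . \label{eq:KL}
\end{equation}
Let $\mathcal C$ consist of the configurations satisfying Eq.~(\ref{eq:KL}), and Eq.~(\ref{eq:pos}) for $Y=Y_\pm\setminus X_e$, with the same error bounds as $S$.
These conditions involve no spin of $X_e$.

On $\mathcal C$, replace $K$ by $k$ and $L$ by $\hat L=\max(L,\nu)$. This changes both scores by $o(n)$.
The field before reversal becomes $\pm(\hat L-k)$, and its sign does not affect $\bar G$.
The field after reversal becomes $\hat L+k$.
Lemma~1 applies with $u=\nu-k$ and $u'=\nu+k$. The gain at each site is
\[
\int_{k-\nu}^{k+\nu}\varphi\ge\nu\varphi(\nu)\ge c\nu^2 ,
\]
up to $O(D^{-1/2})$.
Add a further field $\zeta=1/\log D$ on each $s_x\sigma_x$, $x\in X_e$, and let $S'\in\mathcal C$ be a maximizer. Then
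\begin{equation}
\Phi_{F_1}(S')\ge\Phi_{F_0}(S)+c\sum_{X_e}\nu^2-o(n). \label{eq:even}
\end{equation}

Equation~(\ref{eq:test}) with $u_x=\zeta$ and $\Delta=0$ gives $\sum_{X_e}wsS'\ge-o(n)$ for every simple $w$ with values in $[0,1]$.
Approximate $A(sS'\one_{X_e})$ by $k'$ from Lemma~2, and take $w=A\one_{X\cap\{k'<0\}}$.
With Eq.~(\ref{eq:BA}), this shows that
\begin{equation}
B(sS'\one_{X_e})\gtrsim0\quad\text{on }X. \label{eq:new}
\end{equation}

It remains to reverse $F\setminus F_1$. Every bond of this set touches $X_o$.
For $x\in X_o$ the two parts of the field are now
\[
P_x=B(s\sigma\one_{Y_{s_x}\cup X_e})_x,\qquad Q_x=B(s\sigma\one_{Y_{-s_x}\setminus X_e})_x .
\]
For $\sigma=S'$ both are $\gtrsim0$, by the definition of $\mathcal C$ and Eq.~(\ref{eq:new}).
Since $X_e\subset X'$, one of the two again comes almost entirely from $X'$.
We repeat the argument with $X_o$, $S'$, and $0$ in place of $X_e$, $S$, and $\nu$, imposing only the analogue of Eq.~(\ref{eq:KL}). This gives
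$\max\Phi_F\ge\Phi_{F_1}(S')-o(n)$.

Combine this with Eqs.~(\ref{eq:gauge}) and (\ref{eq:even}) and Lemma~4, and then exchange the two parities.
By the Cauchy-Schwarz inequality,
\begin{equation}
|F_0|=o(nD),\qquad\sum_X\nu=o(n). \label{eq:nowall}
\end{equation}

\section{Weakly Magnetized Regions}

Equation~(\ref{eq:nowall}) still allows a contour along which $\mu$ is small. We now exclude this.

We have $h=B(sS\one_{Y_+})-B(sS\one_{Y_-})$.
On $X$, the term belonging to $Y_{\beta_x}$ is $\gtrsim A\mu-\nu$, by Eq.~(\ref{eq:pos}).
The other term is $\lesssim\nu/t'$. For its part in $\Gamma$ this follows from Eq.~(\ref{eq:profile}), and for the rest from $|S|\le1=\mu/t'$.
Therefore
\begin{equation}
\beta h\gtrsim A\mu\quad\text{on }X. \label{eq:field}
\end{equation}
Apply Eq.~(\ref{eq:test}) to each parity class of $T$, with $u=A\mu$ and a fixed $\zeta$ much smaller than $\rho$. It gives
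$\sum_T\beta S\ge\sum_T[\varphi(A\mu)-\rho/2]-o(n)$.
Comparison with Eq.~(\ref{eq:profile}) and the definition of $T$ shows that $|T|=o(n)$.
On $\Gamma\setminus T$ the profile satisfies a one-sided version of Eq.~(\ref{eq:RS}):
\begin{equation}
\mu\ge\varphi(A\mu)-C\rho . \label{eq:super}
\end{equation}

Put $t''=(t+t')/2$ and $Z=\{\mu<t''\}\subset\Gamma$. Let $\partial Z$ be the set of bonds leaving $Z$.
Let $r$ stand for any error bounded by $C\rho|Z|+o(n)$, with $C$ independent of $\rho$.
For small $\rho$, Eq.~(\ref{eq:super}) forces $A\mu<t$ on $Z\setminus T$.
Concavity of $\varphi$ then gives $\sum_Z\mu\ge(t'/t)\sum_ZA\mu-r$.
Since $\mu$ increases across every bond leaving $Z$, we also have $\sum_ZA\mu\ge\sum_Z\mu$.
Finally, $\sum_ZA\mu\ge t|\partial Z|/D$. It follows that
\begin{equation}
\sum_ZA\mu\le r,\qquad|\partial Z|/D\le r . \label{eq:Z}
\end{equation}
So $Z$ is almost unmagnetized and almost isolated. Its even and odd parts $Z_e,Z_o$ have size $|Z|/2$ up to $r$.

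We show that magnetizing $Z$ raises the score.
Let $\Phi^\circ$ be the score without the marked bonds touching $Z$.
By Eqs.~(\ref{eq:BA}) and (\ref{eq:Z}), for every $\sigma$,
\[
\Big|\Phi(\sigma)-\Phi^\circ(\sigma)-\sum_{y\in Z_o}\sigma_yA(\sigma\one_{Z_e})_y\Big|\le r .
\]
For $\sigma=S$ the sum is itself bounded by $r$, by Eqs.~(\ref{eq:profile}) and (\ref{eq:Z}).
Put $\Omega(u)=\int_0^{|u|}\varphi$.
Lemma~1, applied to $\Phi^\circ$ with the fields on $Z_e$ raised from $0$ to $t$, gives a configuration $\sigma'$ with
\[
\Phi^\circ(\sigma')+t\sum_{Z_e}\sigma'\ge\Phi(S)+|Z_e|\Omega(t)-r .
\]

Choose a simple $k$ with $|k|\le1$ and $A(\sigma'\one_{Z_e})\approx k$ on $Z_o$.
Then $\sum_{Z_e}\sigma'=\sum_{Z_o}k$ up to $r$.
Restrict to configurations obeying the same approximation, and change the fields on $Z_o$ from $0$ to $k$.
Lemma~1 gives a configuration $\sigma''$ with $\Phi(\sigma'')\ge\Phi^\circ(\sigma')+\sum_{Z_o}\Omega(k)-r$.
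By Young's inequality,
\begin{align*}
0\ge\Phi(\sigma'')-\Phi(S)&\ge\sum_{y\in Z_o}\big[\Omega(t)+\Omega(k_y)-tk_y\big]-r\\
&\ge\frac{|Z|}2\int_0^t\big[\varphi(u)-\varphi^{-1}(u)\big]\,du-r .
\end{align*}
The integral is positive because $\varphi(u)>u$ on $(0,t]$.
We fix $\rho$ small enough and conclude that $|Z|=o(n)$.

We can now finish the proof of the proposition.
In this paragraph each statement about sites allows $o(n)$ exceptions.
Since $A\mu\ge t''(1-A\one_Z)$, Eq.~(\ref{eq:field}) gives $\beta h>t$ on $X$. Hence $\omega=\beta$ on $X$.
On $\Gamma\setminus T$ we have $\beta m>0$, so $s=\beta$ there.
With Eq.~(\ref{eq:off}), this shows that $s=\omega$ on $\Z^d$ and $s=\beta$ on $X$.

If $s_x=\beta_x$, the number of bonds of $F$ at $x$ is at most $D[\nu_x/t''+(A\one_Z)_x]$.
Equation~(\ref{eq:nowall}) therefore gives $|\partial s|=|F|=o(nD)$.
The function $s$ has no zeros and differs from $\omega$ at $o(n)$ sites.
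The right-hand side of Eq.~(\ref{eq:size}) is thus $o(n)$, which is a contradiction for large $d$.
This proves the proposition and the theorem. \hfill$\square$

\section{Summary and Discussion}

We have shown that the ground state of the $\pm J$ model on $\Z^d$ loses its ferromagnetic order at a bias $2p_c-1$ of order $(2d)^{-1/2}$.
The coefficient lies asymptotically between $1$ and $\sqrt{\pi/2}$.
Above the larger value, the spontaneous magnetization is asymptotically at least the replica-symmetric one.
No monotonicity in $p$ was assumed: order holds throughout the range above this window and is absent throughout the range below it.

The result limits the scope of the frustration condition.
The transition is governed by $D\theta^2$, whereas square plaquettes produce $D\theta^3$ in Eq.~(\ref{eq:v}).
The condition finds the right scale in the SK model because the plaquettes there are triangles.
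On the complete graph with $N$ sites it reads $(N-2)\theta^2=1$, where $\theta$ is the mean sign of a coupling.
This gives $J_0=1$ for binary couplings and, as Miyazaki found, $J_0=\sqrt{\pi/2}$ for Gaussian ones.
These are the two ends of our interval.

The replica-symmetric equation enters our proof for a reason unrelated to plaquettes.
The cavity field is an odd Lipschitz function of the couplings at a site.
By isoperimetry it is asymptotically at least as concentrated near zero as the Gaussian field that frozen neighbors would produce.
Replica symmetry at zero temperature assumes exactly this Gaussian field, so it can only underestimate the response.

We expect the coefficient to converge to the SK value $1$, but we have not proved this.
It would require a stronger response bound than Lemma~1, which uses no information about the surrounding spins.
Our proof also gives no explicit $d_0$, and it does not explain the accuracy of the frustration condition in two dimensions.

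\begin{thebibliography}{99}
\bibitem{Nishimori} H. Nishimori, \emph{Statistical Physics of Spin Glasses and Information Processing} (Oxford University Press, 2001).
\bibitem{SK} D. Sherrington and S. Kirkpatrick, Phys. Rev. Lett. \textbf{35}, 1792 (1975).
\bibitem{Toulouse} G. Toulouse, J. Physique Lett. \textbf{41}, 447 (1980).
\bibitem{Pei} Y. R. Pei, arXiv:2609.37479.
\bibitem{Lopatto} P. Lopatto, arXiv:2607.11756.
\bibitem{Miyazaki} R. Miyazaki, \emph{Frustration in vicinity of transition point of Ising spin glasses}, arXiv:1304.5722.
\bibitem{Diluted} M. Ohzeki, Y. Kudo, and K. Tanaka, arXiv:1711.03271; R. Miyazaki, Y. Kudo, M. Ohzeki, and K. Tanaka, arXiv:2001.03903.
\bibitem{Nishimori81} H. Nishimori, Prog. Theor. Phys. \textbf{66}, 1169 (1981).
\bibitem{PW} Y. Polyanskiy and Y. Wu, arXiv:1806.04195.
\bibitem{AB} E. Abbe and E. Boix-Adser\`a, Ann. Appl. Probab. \textbf{30}, 1066 (2020).
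\bibitem{ARS} J. E. Avron, G. Roepstorff, and L. S. Schulman, J. Stat. Phys. \textbf{26}, 25 (1981).
\bibitem{HM} T. Horiguchi and T. Morita, J. Phys. A \textbf{15}, L75 (1982).
\bibitem{CCF} J. T. Chayes, L. Chayes, and J. Fr\"ohlich, Commun. Math. Phys. \textbf{100}, 399 (1985).
\bibitem{LM} J. L. Lebowitz and A. E. Mazel, J. Stat. Phys. \textbf{90}, 1051 (1998).
\bibitem{BB} P. N. Balister and B. Bollob\'as, Commun. Math. Phys. \textbf{273}, 305 (2007).
\bibitem{LargeD} \emph{The Edwards-Anderson model in large dimension}, arXiv:2612.39737.
\bibitem{DZ} J. Ding and Z. Zhuang, arXiv:2110.04531.
\bibitem{PS} R. Peled and Y. Spinka, \emph{Long-range order in discrete spin systems}, arXiv:2010.03177.
\bibitem{Harper} L. H. Harper, J. Combin. Theory \textbf{1}, 385 (1966).
\bibitem{Pisier} G. Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B. Maurey}, S\'eminaire d'analyse fonctionnelle (\'Ecole Polytechnique, 1980--1981).
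\bibitem{FK} A. Frieze and R. Kannan, Combinatorica \textbf{19}, 175 (1999).
\bibitem{CH} P. Carmona and Y. Hu, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{42}, 215 (2006).
\bibitem{McD} C. McDiarmid, in \emph{Surveys in Combinatorics} (Cambridge University Press, 1989), p.~148.
\end{thebibliography}

\end{document}
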